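\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\dout{d^{\mathrm{out}}}

\title{Optimal convergence times for nilpotent dynamics\\ on signed interaction graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite dynamical system $f$ is nilpotent if some iterate $f^t$ is constant, and the least such $t$ is its class. Richard proved that every connected $n$-vertex signed digraph $G$, other than a cycle, is the interaction graph of a degree-bounded nilpotent system of class at most $n+1$. We determine the minimum class up to one unit for every such $G$. We also extend his theorem on convergence toward a subsystem, removing the hypothesis on sources and weakening the hypothesis on sinks. We then answer his question on whether a linear bound holds for Boolean networks: there are $n$-vertex signed digraphs that admit nilpotent Boolean networks, all of class $\Omega(2^n)$. This is optimal up to a constant factor. Furthermore, deciding whether a signed digraph admits a nilpotent Boolean network is NEXPTIME-complete. Finally, a quadratic lower bound gives a negative answer to the original, unsigned form of the question, due to Gadouleau and Richard.
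\end{abstract}

\section{Introduction}

A {\em finite dynamical system}, or simply a {\em system}, is a map $f=(f_1,\dots,f_n)$ from $X$ to itself, where $X=X_1\times\dots\times X_n$ and each $X_i$ is a finite interval of integers. It is a {\em Boolean network} (BN) when $X=\{0,1\}^n$. Its {\bf interaction graph} is the signed digraph $G$ on $\{1,\dots,n\}$ that has an arc of sign $s\in\{+1,-1\}$ from $j$ to $i$ whenever increasing $x_j$ by one changes $f_i(x)$ in the direction $s$, for some $x$. We then say that $f$ is a system {\em on} $G$, or that $G$ {\em admits} $f$. Both signs may occur from $j$ to $i$. The two arcs are then {\em parallel}, and both count in the out-degree $\dout_G(j)$. A {\em source} has no in-coming arc, a {\em sink} has no out-going arc, and a {\em signed cycle} is a directed cycle without parallel arcs.

\smallskip
A system is {\bf nilpotent} if $f^t$ is constant for some $t\geq 1$, and the least such $t$ is its {\bf class}. Robert \cite{R86} proved that every system on an acyclic digraph is nilpotent, of class at most $n$. In applications to gene networks, $G$ is much better known than $f$, and one would like to know which interaction graphs are compatible with such a simple behavior. The answer depends on the size of the intervals. Gadouleau and Richard \cite{GR16} showed that every signed digraph admits a system of class at most $2$ with intervals of size four, and of class at most $\lfloor\log_2 n\rfloor+2$ with intervals of size three. In Thomas' logical method \cite{TA90}, the systems are {\bf degree-bounded}: $|X_i|=2$ if $i$ is a non-isolated sink, and $|X_i|\leq \dout_G(i)+1$ for every other vertex~$i$.

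\smallskip
Given systems $f:X\to X$ and $h:Y\to Y$, say that $f$ {\bf converges toward} $h$ in $t$ steps if
\[
Y\subseteq X,\qquad f(x)=h(x)\text{ for all }x\in Y,\qquad f^t_i(X)\subseteq h_i(Y)\text{ for all }i.
\]
This implies $f^{t+1}(X)\subseteq h(Y)$; see Remark~\ref{rem:def} for a comparison with the wording of \cite{R22}. Our starting point is the following.

\begin{theorem}[Richard \cite{R22}]\label{thm:richard}
Let $G$ be a connected signed digraph with $n$ vertices which is not a signed cycle.
\begin{itemize}
\item[{\em (a)}] $G$ admits a degree-bounded nilpotent system of class at most $n+1$.
\item[{\em (b)}] Let $H$ be a spanning subgraph of $G$ with $k$ isolated vertices, whose other sources and sinks are respectively sources and sinks of $G$. Given a degree-bounded system $h$ on $H$, some degree-bounded system on $G$ converges toward $h$ in $k+1$ steps.
\end{itemize}
\end{theorem}

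Richard asks for the Boolean counterpart of (a): first, a characterization of the signed digraphs that admit a nilpotent BN, and second, an answer to the following question.

\begin{question}[\cite{GR16,R22}]\label{q}
Does every $n$-vertex signed digraph that admits a nilpotent BN admit one of class $O(n)$?
\end{question}

We strengthen both parts of Theorem~\ref{thm:richard}, and then address these two problems.

\subsection{Degree-bounded systems}

For a vertex $i$ which is not a source, let $\ell(i)$ be the minimum length of a walk, with at least one arc, that ends at $i$ and starts at a source or at a vertex of out-degree at least two. We set $\tau(G)=1+\max_i\ell(i)$, an empty maximum being $0$.

\begin{theorem}\label{thm:tau}
Let $G$ be a connected signed digraph which is not a signed cycle. The minimum class of a degree-bounded nilpotent system on $G$ is $\tau(G)$ or $\tau(G)-1$. It is $\tau(G)$ if all the arcs are positive.
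\end{theorem}

We always have $\tau(G)\leq n+1$, and $\tau(G)$ never exceeds the refined bound of \cite{R22} (Remark~\ref{rem:lambda}). It is often much smaller. For instance, if $G$ is strongly connected with minimum out-degree at least two, then that refined bound is $n+1$, while $\tau(G)=2$.

\begin{theorem}\label{thm:conv}
Let $G$ be a connected signed digraph which is not a signed cycle. Let $H$ be a spanning subgraph of $G$ such that no non-isolated sink of $H$ has out-degree one or two in $G$. Suppose that $H$ has $k$ isolated vertices, $r$ of which have out-degree one or two in $G$. Given a degree-bounded system $h$ on $H$, some degree-bounded system on $G$ converges toward $h$ in $r+2$ steps. It also does so in $k+1$ steps if the non-isolated sources of $H$ are sources of $G$.
\end{theorem}

In particular, if $G$ has minimum out-degree at least three, then $H$ is arbitrary and two steps suffice. The out-degrees one and two are real obstructions. Indeed, let $G$ have one arc from $1$ to $2$ and $d\in\{1,2\}$ arcs from $2$ to $3$, and let $H$ retain the first arc only. If $f$ converges toward $h$, then $f_3$ is a function of $x_2$ which is constant on the two points of $Y_2$. Since $|X_2|\leq d+1$, it has at most $d-1$ non-zero increments, so it cannot produce $d$ arcs.

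\subsection{Boolean networks}

Let $\mu(n)$ be the least integer such that every $n$-vertex signed digraph that admits a nilpotent BN admits one of class at most $\mu(n)$. The images of the iterates of a nilpotent map shrink strictly until a single point remains, so $\mu(n)<2^n$. To our knowledge, only linear lower bounds were known, such as $2n-1$ for a cycle with an additional loop \cite{GR16,G20}. Our main result is that the trivial upper bound has the right order.

\begin{theorem}\label{thm:exp}
There is a constant $c>0$ such that $c\,2^n\leq\mu(n)<2^n$ for all $n\geq 1$.
\end{theorem}

Hence Question~\ref{q} has a negative answer, and this remains so for strongly connected signed digraphs (Remark~\ref{rem:strong}). The same tools show that the characterization problem is intractable.

\begin{theorem}\label{thm:nexp}
Deciding whether a signed digraph admits a nilpotent BN is NEXPTIME-complete.
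\end{theorem}

By the non-deterministic time hierarchy theorem, this problem is not in NP. Thus no characterization can be checked in polynomial time, even with the help of a certificate. The closest earlier results are the NEXPTIME-completeness of the minimum number of fixed points for signed digraphs, by Bridoux, Durbec, Perrot and Richard \cite{BDPR22}, and of a family of properties concerning finitely many periods for unsigned digraphs, by Bridoux, Gadouleau, Kutner and Richard \cite{BGKR26}. Nilpotency, which concerns all periods at once, is not in that family.

\smallskip
The proofs of Theorems~\ref{thm:exp} and \ref{thm:nexp} use parallel arcs. Moreover, Question~\ref{q} was first asked in \cite{GR16} for unsigned digraphs, where the signs may be chosen freely (see also \cite[Problem~8]{G20}). The answer is still negative if parallel arcs are forbidden or if signs are ignored.

\begin{theorem}\label{thm:quad}
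For every $n\geq 7$ with $n\equiv 1\pmod 3$, there is a strongly connected $n$-vertex signed digraph $G$, without parallel arcs, that admits a nilpotent BN and has the following property: every nilpotent BN whose interaction graph has the same underlying digraph as $G$ is of class greater than $n(n-4)/3$.
\end{theorem}

We do not know whether a polynomial upper bound holds in these two settings.

\smallskip
Theorems~\ref{thm:tau} and \ref{thm:conv} are proved in Section~\ref{sec:db}. Section~\ref{sec:force} shows how a signed digraph can force local functions, and proves Theorem~\ref{thm:nexp}. Theorems~\ref{thm:exp} and \ref{thm:quad} are proved in Sections~\ref{sec:exp} and \ref{sec:quad}. Throughout, $[P]$ equals $1$ if $P$ holds and $0$ otherwise.

\section{Degree-bounded systems}\label{sec:db}

Let $G$ and $H$ be as in Theorem~\ref{thm:conv}. Let $I$ be the set of isolated vertices of $H$, let $M$ be the set of sources of $H$ that are not sources of $G$, and let $A=M\setminus I$. A vertex $j\in I$ is {\em thin} if $\dout_G(j)=1$. It is a {\em fork} if $\dout_G(j)=2$, it has two distinct out-neighbors, and each of its two out-going arcs begins a path of $G$ that ends in $A$ and whose internal vertices are thin. Thin vertices and forks are called {\bf relays}.

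\smallskip
Let $B$ consist of the sources of $G$ and of all the vertices that are not relays. For $i\in M$, let $\ell(i)$ be the minimum length of a walk of $G$ from $B$ to $i$ with at least one arc, and set
\[
\tau(G,H)=1+\max_{i\in M}\ell(i).
\]
Such a walk exists. Otherwise, some initial strong component $C$ of $G$ contains an arc and consists of relays. A fork lies on no cycle of relays, so all the vertices of $C$ are thin. Then $C$ induces a signed cycle that no arc enters or leaves, which is impossible.

\smallskip
The internal vertices of a shortest walk are distinct relays, and they differ from $i$. Hence $\tau(G,H)\leq r+2$, and $\tau(G,H)\leq k+1$ if $A=\emptyset$. So Theorem~\ref{thm:conv} follows from the next statement. As in \cite{GR16,R22}, the unwanted arcs are realized on levels that the dynamics soon leaves. The gain comes from doing so at every vertex that has enough levels.

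\begin{theorem}\label{thm:conv2}
Given a degree-bounded system $h:Y\to Y$ on $H$, some degree-bounded system on $G$ converges toward $h$ in $\tau(G,H)$ steps.
\end{theorem}

\begin{proof}[{\bf Proof}]
We may assume that $G$ has an arc. For $i\in I\cup A$, the function $h_i$ is a constant $\xi_i$. We have $Y_i=\{\xi_i\}$ if $i\in I$, and $|Y_i|\geq 2$ if $i\in A$. For $i\in M$, let the {\em parent} $i^*$ be the predecessor of $i$ in a walk realizing $\ell(i)$. Either $i^*\in B$, or $i^*\in M$ and $\ell(i^*)<\ell(i)$.

\smallskip
Call $(j,i)$ a {\em missing pair} if some arc from $j$ to $i$ is in $G$ but not in $H$. The pair is {\em double} if there are two such arcs. Otherwise it is {\em simple}, and $s_{ji}$ denotes the sign of the missing arc.

\smallskip
{\bf Step 1: directions.} We choose $\eps_i\in\{+1,-1\}$ for $i\in I\cup A$ so that:
\begin{itemize}
\item[(a)] $\xi_i+\eps_i\in Y_i$ if $i\in A$;
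\item[(b)] $\eps_j=s_{ji}\eps_i$ if $j=i^*$ is thin;
\item[(c)] $s_{ji}\eps_i=s_{ji'}\eps_{i'}$ if $j\in I$ has out-degree two, is not a fork, and is the parent of two distinct vertices $i$ and $i'$.
\end{itemize}
This is possible. The arcs from $i^*$ to $i$ with $i^*$ thin partition $I\cup A$ into paths, possibly trivial, and a vertex of $A$ can only be the last vertex of its path. On each path, (b) determines the directions up to a global sign, and (a) only constrains the paths that end in $A$. In (c), $i$ and $i'$ are the first vertices of two distinct paths, which do not both end in $A$ since $j$ is not a fork. Each path is involved in at most one condition (c), so all the conditions can be met.

\smallskip
For $j\in I\cup A$, let $\xi'_j=\xi_j+\eps_j$, with one exception: if $j\in I$ and the out-going arcs of $j$ are exactly two parallel arcs, let $\xi'_j=\xi_j+2\eps_j$. Let $Z_j=\{\xi_j,\xi'_j\}$ for $j\in I$, and $Z_j=Y_j$ for $j\notin I$.

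\smallskip
{\bf Step 2: intervals.} We construct intervals $X_j\supseteq Z_j$ obeying the degree bounds of $G$, and a {\em trigger} $z_{ji}\in X_j$ for each missing pair, with the following properties.
\begin{itemize}
\item[(1)] The trigger of a double pair is an interior point of $X_j$. The trigger of a simple pair is $\max(X_j)$ or $\min(X_j)$; accordingly, its {\em side} is $\kappa_{ji}=+1$ or $\kappa_{ji}=-1$. If $i\in M$, this side is $s_{ji}\eps_i$.
\item[(2)] If $i\notin M$ or $j=i^*$, then $z_{ji}\notin Y_j$, and moreover $z_{ji}\notin Z_j$ unless $j$ is a relay.
\end{itemize}
If $j$ is a sink of $G$, take $X_j=Z_j$, which has size two. If $j\in I$ has out-degree one or two, there are four cases.
\begin{itemize}
\item If $j$ is thin, take $X_j=Z_j$. When (2) applies, use the trigger $\xi'_j$, which agrees with (1) by~(b).
\item If $j$ is a fork, take $X_j=\{\xi_j-1,\xi_j,\xi_j+1\}$.
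\item If the two arcs leaving $j$ are parallel, take $X_j=\{\xi_j,\xi_j+\eps_j,\xi_j+2\eps_j\}$, with the middle point as trigger.
\item Otherwise, by (c), the pairs $(j,i)$ to which (2) applies can be given the same side. Extend $Z_j$ by one level on that side.
\end{itemize}
For any other vertex $j$, let $\sigma$ and $\rho$ be the numbers of simple and double pairs $(j,i)$, and let $\delta=\sigma+2\rho$. Give each simple pair a side that agrees with (1), and extend the interval $Z_j$ by one level on each side used. If $\rho,\sigma\geq 1$, add a second level on one of these sides. If $\rho\geq 1$ and $\sigma=0$, add two levels above $Z_j$. All the triggers can now be chosen outside $Z_j$. We have added at most $\delta$ levels, and at most $\delta-1$ if $\delta\geq 3$. If $j$ is not a sink of $H$, then $|X_j|\leq\dout_H(j)+1+\delta=\dout_G(j)+1$. If it is, then $|Z_j|=2$ and, by hypothesis, $\delta=\dout_G(j)\geq 3$. So again $|X_j|\leq\dout_G(j)+1$.

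\smallskip
{\bf Step 3: local functions.} If $i$ is a source of $G$, let $f_i$ be the constant $h_i$. If $i\in M$, let
\[
f_i(x)=
\begin{cases}
\xi'_i&\text{if $x_j=z_{ji}$ for every in-neighbor $j$ of $i$ in $G$},\\
\xi_i&\text{otherwise.}
\end{cases}
\]
By (1), this function produces exactly the arcs of $G$ that enter $i$.

\smallskip
For any other $i$, the function $h_i$ is not constant. Let $\pi(x)$ be the point of $Y$ nearest to $x$. Set $\eta_{ji}=s_{ji}\kappa_{ji}$ for a simple pair and $\eta_{ji}=1$ for a double pair. Summing over the missing pairs $(j,i)$, let
\[
\Sigma_i(x)=\sum_j\eta_{ji}[x_j=z_{ji}],
\qquad
f_i(x)=
\begin{cases}
\max h_i(Y)&\text{if }\Sigma_i(x)>0,\\
h_i(\pi(x))&\text{if }\Sigma_i(x)=0,\\
\min h_i(Y)&\text{if }\Sigma_i(x)<0.
\end{cases}
\]
By (2), $f_i=h_i$ on $Y$, so $f_i$ produces the arcs of $H$ that enter $i$. An increment of $x_j$ inside $Y_j$ leaves $\Sigma_i$ unchanged, so it can only produce an arc of $H$. Any other increment of $x_j$ leaves $\pi(x)$ unchanged, so $f_i$ can only move in the same direction as $\Sigma_i$, and this is the sign of a missing arc from $j$ to $i$.

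\smallskip
It remains to see that the missing arcs do appear. Given a missing pair $(j,i)$, some minimizer $y\in Y$ of $\eta_{ji}h_i$ is such that $y_j$ is the point of $Y_j$ nearest to $z_{ji}$. Indeed, either $h_i$ does not depend on $y_j$, or the pair is simple and $s_{ji}h_i$ is non-increasing in $y_j$. Now vary the $j$th coordinate of $y$ in $X_j$. The function $\eta_{ji}f_i$ is maximum at $z_{ji}$ and minimum at the adjacent levels, and this produces the missing arcs from $j$ to $i$. Thus $f$ is a degree-bounded system on $G$.

\smallskip
{\bf Step 4: convergence.} By (2), $f=h$ on $Y$. We have $f_j(X)\subseteq Z_j$ for all $j$, using (a), and $f_i(X)\subseteq h_i(Y)$ for all $i\notin M$. For $i\in M$, we prove by induction on $\ell(i)$ that $f_i^t=\xi_i$ for all $t>\ell(i)$. Let $j=i^*$. If $j\in B$, then $z_{ji}\notin f_j(X)$ by (2), so $f_i^t=\xi_i$ for all $t\geq 2$. Otherwise, $f_j^{t-1}=\xi_j\neq z_{ji}$ by induction, and so $f^t_i=\xi_i$.
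\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:tau}}]
If $H$ has no arc, then there is no fork, $\tau(G,H)=\tau(G)$, and $Y$ is a single point. So Theorem~\ref{thm:conv2} gives the upper bound.

\smallskip
For the lower bounds, we may assume that $G$ has an arc. Let $f$ be a degree-bounded system on $G$, and let $v$ be such that $\ell(v)=\ell=\tau(G)-1$. Let $L_d$ be the set of vertices from which there is a walk of length $d$ to $v$. For $1\leq d<\ell$, each $j\in L_d$ has out-degree one and is not a source. Hence $|X_j|=2$ and $f_j$ maps onto $X_j$.

\smallskip
For $1\leq d\leq\ell-2$, the vertices of $L_d$ have pairwise disjoint in-neighborhoods, contained in $L_{d+1}$. So $f$ induces a surjection from $\prod_{j\in L_{d+1}}X_j$ to $\prod_{j\in L_d}X_j$. If $\ell\geq 2$, it follows that the restriction of $f^{\ell-2}(x)$ to $L_1$ takes all possible values, and $f_v^{\ell-1}$ is not constant. Thus the class is at least $\ell$.

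\smallskip
Suppose that all the arcs are positive, so that $f$ is monotone. Let $x$ and $y$ be the least and greatest points of $X$. By induction on $t<\ell$, we have $f^t_j(x)=\min(X_j)$ and $f^t_j(y)=\max(X_j)$ for all $j\in L_{\ell-t}$. Hence $f^\ell_v(x)<f^\ell_v(y)$, and the class is at least $\ell+1$.
\end{proof}

\begin{remark}
The value $\tau(G)-1$ occurs. On $\{0,1,2\}\times\{0,1\}^2$, let $f_1(x)=x_2\land\neg x_3$ and $f_2(x)=f_3(x)=[x_1=2]$. Then $f$ is degree-bounded and $f^2=0$, while $\tau(G)=3$.
\end{remark}

\begin{remark}\label{rem:lambda}
The refined bound of \cite[Theorem~5]{R22} is $\lambda(G)+\beta(G)$. Here $\lambda(G)=\max_i\min_C(|C|+d(C,i))$, where $C$ ranges over the initial strong components and $d$ is the distance, and $\beta(G)\in\{0,1\}$ indicates whether some $C$ contains an arc. Such a $C$ contains a vertex of out-degree at least two, so $\ell(i)\leq|C|+d(C,i)$. If $C$ is a source, then $\ell(i)\leq d(C,i)$. Hence $\tau(G)\leq\lambda(G)+\beta(G)$. Contrary to \cite[Remark~2]{R22}, the latter bound need not be tight for acyclic digraphs: a complete binary out-tree of depth $d\geq 1$ has $\lambda=d+1$ and $\tau=2$.
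\end{remark}

\begin{remark}\label{rem:def}
In \cite{R22}, convergence is defined with the inclusion $f^t(X)\subseteq h(Y)$, but the proof establishes the coordinatewise inclusions used here. With the former definition, one step should be added in Theorems~\ref{thm:richard}(b), \ref{thm:conv} and \ref{thm:conv2}. For instance, let $h(x)=(x_1,x_1)$ on $\{0,1\}^2$, and obtain $G$ by adding a negative arc from $1$ to $2$. Then $k=0$, but $f(X)\subseteq h(Y)$ would force $f_1=f_2$, which is impossible on $G$. The distinction has no effect on the nilpotent case, nor on the weak converses of Thomas' rules derived in \cite{R22}.
\end{remark}

\section{Forcing local functions}\label{sec:force}

Let $g$ be a BN. A vertex $v$ is a {\em wire} if $g_v(x)=x_a$ for some $a$. It is a {\em gate} if
\[
g_v(x)=x_a\oplus x_b\qquad\text{or}\qquad g_v(x)=x_a\land\neg x_b
\]
for some $a\neq b$, one of which may be $v$. Given a non-empty set $\Gamma$ of gates, a {\bf variant} of $(g,\Gamma)$ is a BN $g'$ with the same interaction graph as $g$ and such that $g'_v=g_v$ for all $v\in\Gamma$. The equality $g'_v=g_v$ holds automatically for wires.

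\smallskip
The next lemma allows us to consider variants only. It relies on the observation, made in \cite[Remark~1]{GR16}, that a certain pattern of signs can only be realized by a multiplexer.

\begin{lemma}\label{lem:force}
From $\Gamma$ and the interaction graph of $g$, one can construct in polynomial time a signed digraph $G^*$, with fewer than $3|\Gamma|$ additional vertices, such that:
\begin{itemize}
\item[{\em (a)}] if some variant is nilpotent with fixed point $0$, then $G^*$ admits a nilpotent BN;
\item[{\em (b)}] if $G^*$ admits a nilpotent BN of class $t$, then some variant is nilpotent of class at most $t$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $U$ consist of $\Gamma$ and its in-neighbors, and fix $o\in U$. For each $u\in U\setminus\{o\}$, add a vertex $\hat u$ with a positive loop, a negative loop, and positive arcs from $o$ and from $u$. This defines~$G^*$.

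\smallskip
For (a), extend the variant by $f_{\hat u}(x)=(\neg x_{\hat u}\land x_o)\lor(x_{\hat u}\land x_u)$. The new components vanish one step after the old ones.

\smallskip
For (b), let $f$ be a nilpotent BN on $G^*$, with fixed point $\xi$. Replacing $f$ by $x\mapsto\neg f(\neg x)$ changes neither the interaction graph nor the class, so we may assume that $\xi_o=0$. Setting $x_{\hat u}$ to $0$ and to $1$ in $f_{\hat u}$ gives two monotone functions of $(x_o,x_u)$, which are incomparable because of the two loops. The only incomparable pair among $0$, $x_o\land x_u$, $x_o$, $x_u$, $x_o\lor x_u$, $1$ is $\{x_o,x_u\}$. So if $\xi_u=1$, the map $x_{\hat u}\mapsto f_{\hat u}(x_{\hat u},\xi_o,\xi_u)$ is a bijection of $\{0,1\}$. It fixes $\xi_{\hat u}$, so it is the identity. No other vertex depends on $\hat u$, so changing $\xi_{\hat u}$ gives a second fixed point, a contradiction.

\smallskip
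Thus $\xi$ vanishes on $U$, and $f_v(0)=0$ for all $v\in\Gamma$. Now the arcs entering a gate allow exactly two functions: $x_a\oplus x_b$ and its negation in the first case, $x_a\land\neg x_b$ and $x_a\lor\neg x_b$ in the second. Only $g_v$ vanishes at $0$. Hence the restriction of $f$ to the old vertices is the required variant.
\end{proof}

A {\em layered circuit} of depth $D\geq 1$ consists of disjoint layers $L_0,\dots,L_D$, where each vertex of $L_d$, $d\geq 1$, is a wire or a gate with in-neighbors in $L_{d-1}$. When it is part of a BN, the values on $L_D$ at time $t+D$ are a function $\Phi$ of the values on $L_0$ at time $t$. We say that the circuit {\em computes}~$\Phi$.

\begin{lemma}\label{lem:circuit}
Every Boolean map $\Phi$ with $\Phi(0)=0$ is computed by a layered circuit, which can be constructed in polynomial time from an ordinary circuit for $\Phi$ over $\{\land,\lor,\neg\}$.
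\end{lemma}

\begin{proof}[{\bf Proof}]
We have $x\land y=x\land\neg(x\land\neg y)$ and $x\lor y=(x\land\neg y)\oplus y$. Compute the disjunction $\omega$ of all the inputs, and replace each negation $\neg y$ of the given circuit by $\omega\land\neg y$. Nothing changes on non-zero inputs, and the zero input gives $0=\Phi(0)$. Finally, insert wires to make the arguments of each gate distinct and to obtain layers.
\end{proof}

In the following reduction, as in \cite{BDPR22}, an exponentially long certificate is stored in the local functions of vertices of large in-degree.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:nexp}}]
One can guess the table of a BN, and check its interaction graph and its nilpotency, in time $2^{O(n)}$. For hardness, we use the satisfiability of dependency quantified Boolean formulas, which is NEXPTIME-complete \cite{PRA01}. The input is a formula $\psi(x_1,\dots,x_r,y_1,\dots,y_s)$ with sets $S_1,\dots,S_s\subseteq\{1,\dots,r\}$. The question is whether there is a tuple $A=(A_1,\dots,A_s)$ of Boolean functions, where $A_i(x)$ only depends on the $x_j$ with $j\in S_i$, such that $\psi(x,A(x))=1$ for all $x$. Adding a dummy variable, we may assume that no $S_i$ is empty.

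\smallskip
For any tuple $A$ with these dependencies, we define a BN $g^A$. It has vertices $z=(e_1,e_2,x_1,\dots,x_r)$, a wire copying each of them, and vertices $y_1,\dots,y_s$ with
\[
g^A_{y_i}=
\begin{cases}
A_i(x)&\text{if }e_1=e_2=1,\\
e_1\oplus e_2\oplus\bigoplus_{j\in S_i}x_j&\text{otherwise.}
\end{cases}
\]
The copies and the $y_i$ form the first layer of a layered circuit, of depth $D$, whose last layer is $z$ and which computes
\[
\Phi(z,y)=
\begin{cases}
z&\text{if $e_1=e_2=1$ and $\psi(x,y)=0$},\\
0&\text{otherwise.}
\end{cases}
\]
Let $\Gamma$ be the set of gates of this circuit. Whatever $A$ is, $y_i$ receives parallel arcs from $e_1$, $e_2$ and each $x_j$ with $j\in S_i$, and no other arc. So the $g^A$ are variants of each other, and Lemma~\ref{lem:force} gives, in polynomial time, a signed digraph $G^*$ that does not depend on $A$.

\smallskip
If $A$ is a solution, then $z$ vanishes from time $D+1$ on, in every trajectory of $g^A$. All the other components then vanish too, so $G^*$ admits a nilpotent BN. Conversely, if $G^*$ admits a nilpotent BN, then some variant $g'$ is nilpotent. Define $A_i$ by setting $e_1=e_2=1$ in $g'_{y_i}$. If $\psi(x,A(x))=0$ for some $x$, then each of the two values $0$ and $(1,1,x)$ of $z$ reproduces itself every $D+1$ steps under $g'$, a contradiction. So $A$ is a solution.
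\end{proof}

\section{Boolean networks of exponential class}\label{sec:exp}

We prove Theorem~\ref{thm:exp} by simulating a binary counter written on a circular tape of $m$ cells. Each increment takes a full turn, so the count lasts about $m2^m$ steps. An alarm clock with about $\log_2m$ vertices signals the end of each turn. To reach the order $2^n$, we can afford only a constant number of further vertices, and this is too few to force the local functions of the clock with Lemma~\ref{lem:force}. Instead, the clock is tested against the tape before the count starts.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:exp}}]
It is sufficient to prove the lower bound for large $n$.

\smallskip
{\bf Step 1: the machine.} The machine has a state $q\in\{0,\dots,7\}$, identified with its binary expansion $(q_1,q_2,q_3)$. In a transition, it reads a tape bit $b$ and an alarm bit $p$. It complements the tape bit if and only if $q=6$, and it moves to the state $q'$ given by the following table.
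\[
\begin{array}{c|cccc}
(p,b)&(0,0)&(0,1)&(1,0)&(1,1)\\\hline
q=0&0&1&0&1\\
1\leq q\leq 5&q&q&0&q+1\\
q=6&7&6&6&0\\
q=7&7&7&6&6
\end{array}
\]
State $0$ is idle, states $1$ to $5$ test the clock, and states $6$ and $7$ count, with and without a carry. Let $\Phi(a,q,b,p,w)$ be the map, with seven input bits, whose six outputs are
\[
u_0=a\land[q=6],\qquad u_i=a\land(q_i\oplus q'_i)\quad(i=1,2,3),\qquad e=[q\neq 0],\qquad v=[q\neq 0]\lor w.
\]
Since $\Phi(0)=0$, it is computed by a layered circuit, say of depth $D$. Fix a power of two $T\geq 2D+2$. The circuit and $T$ do not depend on $n$.

\smallskip
{\bf Step 2: the network.} Let $m>D+1$ be odd and let $k=\lceil\log_2m\rceil$, so that $m\leq 2^k<2m$. We use the same symbol for a vertex and its value. The BN $g$ has vertices $r_i$ ($i\in\Z_m$), $q_1,q_2,q_3$, $a_1,\dots,a_{T-1}$, $p$, $w$, and $k$ vertices that encode an integer $0\leq c<2^k$. It also contains the circuit above, whose first layer is $(a_1,q,r_0,p,w)$. We write $a=a_1$ and $a_T=v$. The local functions outside the circuit are
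\begin{align*}
g_{r_i}&=r_{i-1}\quad(i\neq D+1),& g_{r_{D+1}}&=r_D\oplus u_0,\\
g_{q_i}&=q_i\oplus u_i\quad(1\leq i\leq 3),& g_{a_i}&=a_{i+1}\land\neg a\quad(1\leq i<T),\\
g_p&=[c\geq m-1],& g_w&=[q\neq 0]\lor\textstyle\bigvee_i r_i,
\end{align*}
and
\[
g_c=
\begin{cases}
c&\text{if $e=1$ and $a=0$},\\
c+1&\text{if $e=a=1$ and $c<m-1$},\\
0&\text{otherwise.}
\end{cases}
\]
Note that $g(0)=0$. Let $\Gamma$ consist of $r_{D+1}$, $q_1,q_2,q_3$, $a_1,\dots,a_{T-1}$ and the gates of the circuit. A variant $g'$ can differ from $g$ only at $c$, $p$ and $w$. Furthermore, $g'_c$ only depends on $(c,e,a)$, and $g'_p$ only depends on $c$.

\smallskip
{\bf Step 3: every variant simulates the machine.} We consider two kinds of trajectories of a variant: the periodic ones, indexed by $\Z$, and the {\em test trajectory}, which starts at time $0$ with $r_0=1$ and all other components equal to $0$. In the latter, we set all components to $0$ at negative times, so that the equations of the circuit and of the $a_i$ hold at all times.

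\smallskip
Call $t$ a {\em tick} if $a(t)=1$, and say that it is {\em alarmed} if moreover $p(t)=1$. Unfolding the equations of the $a_i$ gives
\begin{equation}\tag{$*$}\label{eq:tick}
a(t)=v(t-T+1)\land\bigwedge_{i=1}^{T-1}\neg a(t-i).
\end{equation}
Thus ticks are at least $T$ apart, and in the test trajectory none occurs before time $T+D-1$. For $z\in\Z_m$, let the content of {\em cell} $z$ of the tape at time $t$ be $r_{t-z}(t)$. Then $r_0(t)$ is the content of cell $t$. From time $t$ to time $t+1$, the only change on the tape is that $u_0(t)$ is added to cell $t-D$. Since the circuit has depth $D$ and $T\geq 2D+2$, we obtain the following.
\begin{itemize}
\item[(1)] At each tick $t$, the machine performs one transition on cell $t$, with state $q(t)$ and alarm bit $p(t)$. The result appears at time $t+D+1$. The state and the tape undergo no other change. In particular, they are constant during $[t-D-1,t+D]$.
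\end{itemize}
A {\em run} is a maximal sequence of consecutive ticks at which the state is not $0$. Since $v(t)\geq e(t)=[q(t-D)\neq 0]$, we deduce from (1) and (\ref{eq:tick}):
\begin{itemize}
\item[(2)] At a tick $t$ we have $e(t)=[q(t)\neq 0]$, and if $q(t)\neq 0$ then the next tick is $t+T$. If $t$ and $t+T$ belong to a run, then $e=1$ during $[t-1,t+T]$.
\end{itemize}
As $T$ and $m$ are coprime, the cells $t+T,t+2T,\dots,t+mT$ form the whole tape. Let $N_t$ be the integer whose binary digits, least significant first, are the contents of these cells just after the transition of the tick $t$.
\begin{itemize}
\item[(3)] Suppose that an alarmed tick $t$ leads to state $6$, and that a later tick of its run is alarmed if and only if it is congruent to $t$ modulo $mT$. Then the run has exactly $m(2^m-N_t)$ ticks after $t$, and its last transition leaves a blank tape and the state $0$.
\end{itemize}
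Indeed, during the next $m$ ticks, the machine complements the digits up to and including the first $0$, and leaves the others unchanged. If there is a $0$, this adds one to $N_t$ and ends in state $6$. If there is none, this erases the tape and ends in state $0$.

\smallskip
{\bf\boldmath Step 4: $g$ is nilpotent.} We show that every periodic trajectory of $g$ is zero. Suppose first that, at some time, the tape is blank and the state is $0$. By (1), this remains true forever. Then $w$, $e$ and $v$ vanish, followed by the $a_i$, $c$ and $p$, and finally by the whole circuit. So the trajectory is zero.

\smallskip
Otherwise, $w=v=1$ at all times, and by (\ref{eq:tick}) there is a tick every $T$ steps. We show that (3) applies, which is a contradiction. There are two cases.
\begin{itemize}
\item The state is non-zero at every tick. By (2) and periodicity, $c$ runs cyclically through $0,\dots,m-1$, so exactly one tick in $m$ is alarmed. A state in $\{1,\dots,5\}$ is kept until the next alarm, and then increases. An alarm in state $6$ or $7$ leads to state $6$. So some alarmed tick leads to state $6$, and (3) applies.
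\item The state is $0$ at some tick. The tape is not blank, so there is a tick $t$ at which the machine reads $1$ in state $0$. Since $e(t)=0$, the clock $c$ is reset, and a run starts at $t+T$. By (2), just before the tick $t+jT$ of this run, $c$ equals $j-1$ modulo $m$. So this tick is alarmed if and only if $m$ divides $j$. At the first five alarms the machine reads cell $t$, which contains $1$. Thus the fifth alarm leads to state $6$, and (3) applies.
\end{itemize}

{\bf Step 5: every nilpotent variant is slow.} Let $g'$ be a nilpotent variant, and consider its test trajectory. Some tick has state $6$, since otherwise the single $1$ would turn forever around the vertices $r_i$. Until the first such tick, the tape is unchanged and contains exactly one $1$. Let $t_1<t_2<\cdots$ be the run containing that tick. By (2), $t_{j+1}=t_j+T$.

\smallskip
This run starts in state $1$ and reaches state $6$. So its first five alarmed ticks $t_{j_1},\dots,t_{j_5}$ all read the unique $1$, and $t_{j_5}$ leads to state $6$. Since $T$ and $m$ are coprime,
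\[
j_1\equiv j_2\equiv\dots\equiv j_5\pmod m.
\]
Let $c^j=c(t_j-1)$, so that $p(t_j)=g'_p(c^j)$. By (2), the inputs $(e,a)$ of the clock go through the same sequence of values from $t_j-1$ to $t_{j+1}-1$, whatever $j$ is. Hence there is a map $\gamma$ from $\{0,\dots,2^k-1\}$ to itself such that $c^{j+1}=\gamma(c^j)$ throughout the run.

\smallskip
Since $j_3-1\geq 2m>2^k$, the point $c^{j_3}$ is periodic under $\gamma$, with a period $P\leq 2^k<2m$. So $j_3+P$ is the index of an alarmed tick, and it is less than $j_3+2m\leq j_5$. Therefore $j_3+P=j_4$. Thus $m$ divides $P$, and $P=m$. There is no alarm strictly between $t_{j_3}$ and $t_{j_4}$. By periodicity, a tick $t_j$ of the run with $j\geq j_3$ is alarmed if and only if $j\equiv j_3\pmod m$.

\smallskip
Hence (3) applies to $t=t_{j_5}$, with $N_t=2^{m-1}$. So there is a tick after time $Tm2^{m-1}\geq m2^m$. Since $a$ changes just after a tick, the class of $g'$ exceeds $m2^m$.

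\smallskip
{\bf Step 6: conclusion.} By Step 4, the signed digraph $G^*$ given by Lemma~\ref{lem:force} admits a nilpotent BN. By Step 5, every such BN has class greater than $m2^m>2^{m+k-1}$. Since $|\Gamma|$ is constant, $G^*$ has at most $m+k+C$ vertices, for an absolute constant $C$.

\smallskip
When $m$ increases by two, $m+k$ increases by at most three. So for large $n$ we can choose $m$ with $n-2\leq m+k+C\leq n$. We complete $G^*$ to $n$ vertices with sinks of in-degree one. This preserves the existence of a nilpotent BN and does not decrease the minimum class. Thus $\mu(n)>2^{n-C-3}$.
\end{proof}

\begin{remark}\label{rem:strong}
Four more vertices $s,s',s'',z$ make the example strongly connected. Add positive arcs from every old vertex to $s$, from $s$ to $s'$ and $s''$, and from $z$ to $w$. Add parallel arcs from $s'$ and from $s''$ to $z$. Every vertex now reaches $w$, and $w$ reaches $a$, hence the tape, the state, the clock, and all the other vertices.

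In any BN on this signed digraph, $z$ takes a fixed value $\zeta$ from time $2$ on, and the set defined by $s'=s''$ and $z=\zeta$ is invariant. On this set, the old vertices evolve as in a BN on the old signed digraph, except that the local function of $w$ may have lost some dependencies. The lower bound uses nothing about that function, so it still holds. A nilpotent BN is obtained with $\zeta=0$ and the function $g_w\lor z$ at $w$.
\end{remark}

\section{Signed digraphs without parallel arcs}\label{sec:quad}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:quad}}]
Write $n=3N+1$ with $N\geq 2$. Let $G$ consist of the cycle $1\to 2\to\dots\to n\to 1$ with positive arcs, a positive arc from $3N$ to $1$, and a negative arc from $2N$ to $1$. Consider the BNs of the form
\[
f_1(x)=\phi(x_{2N},x_{3N},x_n),\qquad f_i(x)=x_{i-1}\quad(2\leq i\leq n),\qquad \phi(0,0,0)=0.
\]
Their trajectories correspond to the solutions of
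\begin{equation}\tag{$**$}\label{eq:rec}
y(t)=\phi\big(y(t-2N),y(t-3N),y(t-n)\big)\qquad(t\geq 1),
\end{equation}
where $y(1-n),\dots,y(0)$ are arbitrary. Such a BN is nilpotent if and only if the only periodic solution is zero.

\smallskip
Take first $f_1(x)=\neg x_{2N}\land x_{3N}\land x_n$, following the construction of \cite{GR16} for digraphs with a primitive spanning strict subgraph. This gives a BN on $G$. If a periodic solution, extended to $\Z$, has $y(t)=1$, then $y(t-3Ni-nj)=1$ for all $i,j\geq 0$. Since $3N$ and $n$ are coprime, $y$ is identically $1$, which contradicts $\phi(1,1,1)=0$. So this BN is nilpotent.

\smallskip
Now let $f$ be any nilpotent BN with the same underlying digraph, and let $\xi$ be its fixed point. After conjugation by $x\mapsto x\oplus\xi$, it has the form above, with $\phi$ non-constant. We have $\phi(1,1,1)=0$ because the fixed point is unique. We also have $\phi(0,0,1)=0$, since otherwise $0$ would be its own only preimage.

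\smallskip
We claim that $\psi=\phi(\cdot,\cdot,0)$ is zero. Any periodic solution of $z(i)=\psi(z(i-2),z(i-3))$ gives a periodic solution of (\ref{eq:rec}), with $y(Ni)=z(i)$ and $y=0$ outside the multiples of $N$. If $\psi\neq 0$, there is a non-zero such $z$:
\begin{itemize}
\item if $\psi(1,1)=1$, take $z=1$;
\item if $\psi(a,b)=a\land\neg b$, take $z(i)=[2\text{ divides }i]$;
\item if $\psi(a,b)=\neg a\land b$, take $z(i)=[3\text{ divides }i]$;
\item if $\psi(a,b)=a\oplus b$, the recurrence is invertible, so all its solutions are periodic.
\end{itemize}
This proves the claim. Hence $\phi(1,0,1)=1$ or $\phi(0,1,1)=1$. Let $d=2$ in the first case, and $d=3$ otherwise.

\smallskip
Let $S$ be the set of integers $s<Nn$ of the form $s=iN+jn$ with $i,j\geq 0$. This expression is unique, since $j<N$ and $s\equiv j\pmod N$. So we can set $\chi(s)=[d\text{ divides }i]$. Let $K=(N-1)n$. If $s\in S$ and $s<K$, then $s+2N$, $s+3N$ and $s+n$ are in $S$, and
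\[
\chi(s)=\phi\big(\chi(s+2N),\chi(s+3N),\chi(s+n)\big).
\]
Indeed, if $\chi(s)=0$ then the third argument is $0$, and if $\chi(s)=1$ then the arguments are $(1,0,1)$ for $d=2$ and $(0,1,1)$ for $d=3$. Choose initial values such that $y(K-s)=\chi(s)$ for all $s\in S$ with $s\geq K$. By downward induction, this equality holds for all $s\in S$. In particular $y(K)=\chi(0)=1$, so the class of $f$ exceeds $K=n(n-4)/3$.
\end{proof}

\begin{remark}
A digraph with a primitive spanning strict subgraph admits, for a suitable choice of signs, a nilpotent BN of class at most $n^2-2n+3$ \cite{GR16}. The digraph above is of this kind, so that bound is optimal up to a constant factor.
\end{remark}

\end{document}
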